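# A short proof of Wehrung's coherence theorems for ordered modules, rings and ℓ-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wehrung characterized the finitely presented ordered modules over a po-coherent ring and proved that they are po-coherent. He also proved po-coherence for subrings of ℚ, totally ordered division rings, and finitely presented abelian lattice-ordered groups. We give short, self-contained proofs of all these results in their original generality. The module theorem reduces to one projection. The other three results follow from one subtraction algorithm, applied uniformly to all totally ordered abelian groups.

## 1. Statements and previous work

### Definitions

We use the definitions of [W]. A *po-ring* is an associative unital ring $R$ with a translation-invariant partial order such that
$$R_+R_+\subseteq R_+,\qquad 1\in R_+,\qquad R=R_+-R_+ .$$
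The subscript $+$ denotes the set of elements $\ge0$. Modules are right modules. An *ordered module* is a module $A$ with a translation-invariant partial order such that $A_+R_+\subseteq A_+$. Elements of $R^n$ are columns.

A *finite cone* in a module is a finitely generated $R_+$-subsemimodule, that is, a set
$$UR_+^k=\{u_1y_1+\dots+u_ky_k : y_i\in R_+\},\qquad U=(u_1,\dots,u_k).$$
Linear images of finite cones are finite cones. So are finitely generated modules, because $UR^k=(U,-U)R_+^{2k}$.

For a row $U$ of $n$ elements of an ordered module $A$, put
$$P(U)=\{x\in R^n: Ux\ge0\},\qquad P_+(U)=P(U)\cap R_+^n .$$
The row is *spanning* if $UR^n=A$. The ordered module $A$ is

- *finitely po-presented* if $P(U)$ is a finite cone for some spanning row $U$;
- *finitely related* if it is finitely generated and $P_+(U)$ is a finite cone for every spanning row $U$;
- *po-coherent* if $P_+(U)$ is a finite cone for every row $U$.

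The ring $R$ is *right po-coherent* if it is po-coherent as a module over itself. It is *po-coherent* if both it and its opposite ring are right po-coherent. An *ℓ-group* is a lattice-ordered group, and an *ℓ-homomorphism* preserves the group and lattice operations.

### The theorems

**Theorem A** ([W, Theorems 4.1 and 4.2]). *Let $R$ be a right po-coherent po-ring and $A$ an ordered $R$-module. The following are equivalent.*

- (a) *$A$ is finitely po-presented.*
- (b) *$A$ is finitely generated and po-coherent.*
- (c) *$A$ is finitely related.*
- (d) *$A$ is a finitely presented module and $A_+$ is a finite cone.*

**Theorem B** ([W, Theorem 6.4 and Corollary 7.3]). *Every subring of $\mathbb Q$ and every totally ordered division ring is po-coherent.*

**Theorem C** ([W, Theorem 8.1]). *Every finitely presented abelian ℓ-group is po-coherent as an ordered $\mathbb Z$-module.*

These include all the theorems announced in the introduction of [W]. Condition (b) passes to finitely generated submodules, so Theorems A and B also give the concluding Theorem 9.1 of [W].

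### Previous proofs

The only proofs I know in this generality are Wehrung's.

- **Theorem A.** He first proves that finite po-presentability is independent of the spanning row, and then a theorem on mixed matrix systems [W, 3.5–3.7]. Two further arguments show that $A$ is finitely related and that its finitely generated submodules are finitely po-presented.
- **Theorem B.** For $\mathbb Z$ he quotes the key step [Go, Proposition 3.15] of the Grillet–Effros–Handelman–Shen theorem. He reaches subrings of $\mathbb Q$ through a ring-extension result [W, 5.7] and Bézout's identity. Division rings have a separate proof by Riesz refinement.
- **Theorem C.** He uses the functional representation of free abelian ℓ-groups [We], Baker's description of their finitely presented quotients [Ba], polyhedral subdivision, finite generation of rational polyhedral cones, and Theorem B for $\mathbb Z$.

Some special cases have other proofs. Theorem B for $\mathbb Z$ is Gordan's lemma, and for $\mathbb Q$ or $\mathbb R$ it is Minkowski's theorem on cones. Both have short proofs (see [K] for the latter). Caillot and Wehrung [CW] use the Hilbert basis theorem to show that finite po-presentability passes to subgroups, but they quote (a)⇔(d) from [W].

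### What is new

The contribution is the simpler proof, which needs none of the results just listed.

1. For Theorem A we keep Wehrung's devices of substitution and auxiliary unknowns, but apply them directly to an arbitrary row. One projection then replaces both of his arguments, and the change-of-generators theorem is not needed.
2. Theorems B and C both follow from the single lemma in Section 3. Its statement is essentially the totally ordered case of [W, 6.2], and its proof is Elliott's reduction of 1903 [E] (see also [BZ]). The new observation is that this elementary case suffices for all three classes of examples. Ring extensions, Riesz refinement, piecewise linear representations and polyhedral geometry all drop out.

The only other ingredient is the classical subdirect representation of abelian ℓ-groups by totally ordered groups. We include its short proof.

## 2. Proof of Theorem A

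Let $B$ be po-coherent, let $f\colon M\to B$ be linear, and let $C=UR_+^k$ be a finite cone in a module $M$. Then
$$\{c\in C: f(c)\ge0\}=U\,P_+(f(U))$$
is a finite cone. Repeating this, and using $f$ and $-f$ for an equation, gives the following.

> (∗) Imposing finitely many homogeneous linear inequalities or equations with values in a po-coherent module turns a finite cone into a finite cone.

**(a)⇒(b).** Let $U$ be a spanning row with $P(U)=SR_+^k$ for a matrix $S$ over $R$. Any row $V$ of $n$ elements of $A$ equals $UT$ for a matrix $T$ over $R$. Then $Vx\ge0$ if and only if $Tx\in P(U)$. Hence $P_+(V)$ is the projection to $R^n$ of
$$\{(x,y)\in R_+^n\times R_+^k: Tx=Sy\}.$$
This is a finite cone by (∗), since the equations take values in $R$.

**(b)⇒(c)** is immediate.

**(c)⇒(a).** If $U$ is spanning, so is $(U,-U)$. The set $P(U)$ is the image of the finite cone $P_+(U,-U)$ under $(x,y)\mapsto x-y$.

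**(b)⇒(d).** Let $U$ be a spanning row of length $n$. Both $R^n$ and $A$ are finite cones. By (∗), with values in $A$, so are $\{x\in R^n:Ux=0\}$ and $\{a\in A:a\ge0\}$. In particular the first set is a finitely generated module, so $A$ is finitely presented.

**(d)⇒(a).** Choose a spanning row $U$ and matrices $K,T$ over $R$ with $\{x:Ux=0\}=KR^l$ and $A_+=UTR_+^k$. Then $P(U)=TR_+^k+KR^l$, which is the finite cone generated by the columns of $T$, $K$ and $-K$. ∎

## 3. Elliott's reduction

Let $S=(s_1,\dots,s_k)$ be a finite list of vectors in $\mathbb Z^n$, and let $H$ be a totally ordered abelian group. Put
$$S(H)=\{s_1y_1+\dots+s_ky_k: y_i\in H_+\}\subseteq H^n .$$
The empty list gives $\{0\}$.

**Lemma.** *For every finite system of inequalities $a_1x_1+\dots+a_nx_n\ge0$ with integer coefficients, there is a finite list $S$ in $\mathbb Z^n$ such that, for every totally ordered abelian group $H$, the solution set in $H^n$ is $S(H)$.*

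*Proof.* For the empty system, take the standard basis vectors and their negatives. We add the inequalities one at a time. So, given a list $S$ and an integer row $a$, we need a list $T$ such that
$$T(H)=\{x\in S(H): ax\ge0\}\qquad\text{for all }H. \tag{1}$$

If all the integers $as_i$ are $\ge0$, take $T=S$. If all are $\le0$, keep just those $s_i$ with $as_i=0$.

For the remaining case we use lexicographic induction on $(w,m)$. Here $w=\max_i as_i-\min_i as_i$, and $m$ counts the indices at which the maximum or the minimum is attained. Choose entries $u,v$ of $S$ with $au>0$ maximal and $av<0$ minimal. Form $S'$ from $S$ by replacing the entry $u$ with $u+v$. Form $S''$ from $S$ by replacing the entry $v$ with $u+v$.

Any $y,z\in H_+$ are comparable, and
$$uy+vz=(u+v)y+v(z-y)=u(y-z)+(u+v)z .$$
Therefore $S(H)=S'(H)\cup S''(H)$.

Since $av<a(u+v)<au$, each replacement either lowers $w$, or keeps $w$ and lowers $m$. By induction, there are lists $T'$ and $T''$ satisfying (1) for $S'$ and $S''$ respectively. The right side of (1) for $S$ is then $T'(H)\cup T''(H)$. It is closed under addition, so it equals $T'(H)+T''(H)$. Take $T$ to be the concatenation of $T'$ and $T''$. ∎

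## 4. Proof of Theorem B

Let $R$ be a subring of $\mathbb Q$ or a totally ordered division ring, and let $U=(u_1,\dots,u_n)$ be a row over $R$. We may assume that the $u_i$ are integers:

- If $R\subseteq\mathbb Q$, multiply $U$ by a positive common denominator. This does not change $P_+(U)$.
- If $R$ is a division ring, use $|u_i|x_i$ as the new $i$-th unknown whenever $u_i\ne0$. This is an automorphism of the right module $R^n$ that maps $R_+^n$ onto itself. It changes the coefficients to $0$ or $\pm1$.

Apply the Lemma to the system $Ux\ge0,\ x\ge0$, with $H=(R,+)$. It gives $P_+(U)=S(R)$, a finite cone. The same argument applies to the opposite ring. ∎

## 5. Proof of Theorem C

We first recall the subdirect representation [Bi], with its usual proof. Write $x^+=x\vee0$ and $x^-=(-x)\vee0$.

**Fact.** *If $G$ is an abelian ℓ-group and $c\not\ge0$ in $G$, then $\psi(c)<0$ for some ℓ-homomorphism $\psi$ from $G$ to a totally ordered abelian group.*

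*Proof.* By Zorn's lemma, choose an ℓ-ideal $I$ maximal among those not containing $c^-$. In $G/I$, the image $b>0$ of $c^-$ lies in every nonzero ℓ-ideal. If some $x\in G/I$ had both $x^+\ne0$ and $x^-\ne0$, we would get $b\le Nx^+\wedge Nx^-=0$ for a large integer $N$. So $G/I$ is totally ordered. The image of $c$ is negative because $b\neq0$. ∎

Now let $G$ be a finitely presented abelian ℓ-group and $U=(u_1,\dots,u_n)$ a row in $G$. Write the $u_i$ and both sides of each defining relation as terms in the generators, using only $0,+,-,\vee$. This is possible because $x\wedge y=-((-x)\vee(-y))$.

Give each subterm its own generator, with the relation defining it from its immediate subterms. We obtain a finite presentation of $G$ whose generators $g_1,\dots,g_d$ include the $u_i$. Each relation is now either a homogeneous integer linear equation or of the form $g_k=g_i\vee g_j$. Let $g$ be the column of generators.

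Let $H$ be a totally ordered abelian group. The vectors $\psi(g)$, for ℓ-homomorphisms $\psi\colon G\to H$, are exactly the solutions of these relations in $H^d$. In $H$, the relation $h_k=h_i\vee h_j$ means
$$h_k=h_i\ge h_j\qquad\text{or}\qquad h_k=h_j\ge h_i .$$
Choosing one alternative for each such relation gives finitely many systems of homogeneous integer inequalities, none depending on $H$. The Lemma therefore gives lists $S_1,\dots,S_r$ such that, for every $H$,
$$\{\psi(g):\ \psi\colon G\to H\text{ an ℓ-homomorphism}\}=S_1(H)\cup\dots\cup S_r(H). \tag{2}$$

We use (2) twice. For $H=\mathbb Z$, it shows that each vector in these lists is $\varphi(g)$ for an ℓ-homomorphism $\varphi\colon G\to\mathbb Z$. Let $\Phi$ be the finite set of these $\varphi$. For arbitrary $H$ and $\psi$, it then gives elements $y_\varphi\in H_+$ with $\psi(g)=\sum_{\varphi\in\Phi}\varphi(g)y_\varphi$. By additivity,
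$$\psi(Ux)=\sum_{\varphi\in\Phi}\varphi(Ux)\,y_\varphi\qquad\text{for all }x\in\mathbb Z^n .$$

So if $\varphi(Ux)\ge0$ for all $\varphi\in\Phi$, then $\psi(Ux)\ge0$ for every $\psi$, and $Ux\ge0$ by the Fact. The converse holds because each $\varphi$ preserves order. Hence
$$P_+(U)=\{x\in\mathbb Z_+^n:\ \varphi(u_1)x_1+\dots+\varphi(u_n)x_n\ge0\text{ for all }\varphi\in\Phi\}.$$
This is a finite cone, by the Lemma with $H=\mathbb Z$. ∎

## References

[Ba] K. A. Baker, *Free vector lattices*, Canad. J. Math. 20 (1968), 58–66.

[Bi] G. Birkhoff, *Lattice-ordered groups*, Ann. of Math. (2) 43 (1942), 298–331.

[BZ] F. Breuer and Z. Zafeirakopoulos, *Polyhedral Omega: a new algorithm for solving linear Diophantine systems*, arXiv:1501.07773.

[CW] J.-F. Caillot and F. Wehrung, *Finitely presented, coherent, and ultrasimplicial ordered abelian groups*, arXiv:math/0501432.

[E] E. B. Elliott, *On linear homogeneous Diophantine equations*, Quart. J. Pure Appl. Math. 34 (1903), 348–377.

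[Go] K. R. Goodearl, *Partially Ordered Abelian Groups with Interpolation*, Math. Surveys and Monographs 20, Amer. Math. Soc., 1986.

[K] V. Kaibel, *Another proof of the fact that polyhedral cones are finitely generated*, arXiv:0912.2927.

[W] F. Wehrung, *Finitely presented and coherent ordered modules and rings*, Comm. Algebra 27 (1999), 5893–5919. Numbering follows arXiv:math/0501433.

[We] E. C. Weinberg, *Free lattice-ordered abelian groups*, Math. Ann. 151 (1963), 187–199; Part II, Math. Ann. 159 (1965), 217–222.
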